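\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\gen}[1]{\partial_{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\vv}{\mathfrak v}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathsf A}
\newcommand{\pf}{\smallskip\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\square$\medskip}
\DeclareMathOperator{\Sl}{sl}
\DeclareMathOperator{\So}{so}
\DeclareMathOperator{\Sp}{sp}

\begin{document}
\title{\Large Symmetry classification of nonlinear evolution equations of
arbitrary order.\\ Semi-simple algebras and their extensions.}
\author{Claude}
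\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, up to real point transformations, all evolution equations
$u_t=F(t,x,u,u_1,\dots,u_n)$, $n\ge2$, which admit a non-solvable
finite-dimensional Lie algebra of point symmetries, and we give each equation
explicitly. We then determine the semi-simple algebras of time-projectable
point symmetries in $d\ge2$ space variables. For every order $n\ge3$, a real
semi-simple Lie algebra occurs if and only if it has a subalgebra of
codimension at most $d+1$ containing no non-zero ideal. The condition $n\ge3$
cannot be weakened.
\end{abstract}

\tableofcontents

\section{Introduction}
The subject of this article is the Lie-algebraic classification of equations
\begin{equation}\label{eq}
u_t=F(t,x,u,u_{(1)},\dots,u_{(n)}),\qquad x\in\R^d,\quad n\ge2 .
\end{equation}
Here $u_{(j)}$ denotes the spatial derivatives of order $j$, and $F$ is any
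smooth function with $\partial F/\partial u_{(n)}\ne0$. For $d=1$ we write
$u_j=\partial_x^ju$. The class contains quasi-linear equations, such as the
Burgers equation $u_t=u_2-uu_1$ and the Harry Dym equation $u_t=u^3u_3$. It
also contains fully nonlinear ones, such as the affine curve flow
$u_t=u_2^{1/3}$. Each of these three admits $\Sl(2,\R)$.

Basarab-Horwath, G\"ung\"or and Lahno \cite{BGL} studied the quasi-linear
equations with $d=1$, $n=3$. They found that the only semi-simple symmetry
algebras are $\Sl(2,\R)$ and $\So(3)$, and they listed extensions of these by
solvable algebras. There are similar studies of second-order equations
\cite{ZL,HZ} and of quasi-linear fourth-order equations \cite{HQZ}.

For $d=1$ and arbitrary order, the closest work is that of Magadeev \cite{M}.
In the complex analytic setting he listed the finite-dimensional contact
symmetry algebras up to contact transformations. As is pointed out in
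\cite{OBP}, the corresponding equations were not constructed. Complex contact
equivalence also merges algebras which a real point classification has to
separate. Some individual families are known in all orders. Among them are
$u_t=u_n^{(1-n)/(1+n)}$ \cite{S,M} and the equations sharing the symmetries
of the Burgers equation; see \cite{BL} and the references there.

For $d\ge2$, Olver, Sapiro and Tannenbaum \cite{OST} gave the general form of
a flow invariant under a prescribed group acting on $(x,u)$. Invariant
equations for hypersurfaces in homogeneous spaces are constructed in
\cite{AGMM}. We know of no earlier determination of the semi-simple algebras
which occur at a given order.

We prove two main results.
\begin{enumerate}
\item For $d=1$ we list all non-solvable symmetry algebras and all their
invariant equations, for all orders and without assuming quasi-linearity
(Theorems \ref{algebras} and \ref{equations}). There are five Levi factors,
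and we find the exact set of orders for each. Already in the class of
\cite{BGL} we obtain two cases which are missing from the arXiv text of that
paper.
\item For every $d\ge2$ and $n\ge3$ we determine all semi-simple algebras of
symmetries of the form \eqref{Q} below (Theorem \ref{multi}). The answer does
not depend on $n$: an algebra which occurs at some order already occurs at
order three. This is false for $d=1$.
\end{enumerate}

Instead of building realizations one operator at a time, we restrict the whole
algebra to a slice $t=\text{const}$. For $d=1$ this leads to vector fields in
the plane. The use of Lie's planar classification for evolution equations goes
back to \cite{S,M}, and the differential invariants of planar algebras are
classical \cite{O,N}. For $d\ge2$ no such list is available. There the main
step is a comparison of the eigenvalues of an isotropy element on the algebra
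and on the third jet space.

Section 2 contains the symmetry condition and the reduction to a slice. In
Section 3 we find the algebras for $d=1$, and in Section 4 their equations.
Section 5 treats several space variables. An auxiliary fact on semi-simple
algebras is proved in the appendix.

\section{Equivalence group and the symmetry condition.}
We consider symmetry operators
\begin{equation}\label{Q}
Q=a(t)\gen t+b^i(t,x,u)\gen{x^i}+c(t,x,u)\gen u ,
\end{equation}
and call two algebras of such operators \emph{equivalent} if they are related
by an invertible transformation $t'=T(t)$, $x'=X(t,x,u)$, $u'=U(t,x,u)$. For
$d=1$, all point symmetries and all point transformations between equations
\eqref{eq} have these forms \cite[Section 2]{BGL}. For $d\ge2$, the form
\eqref{Q} is part of what we mean by a symmetry.

Everything is real, smooth and local. All algebras are finite-dimensional, and
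no non-zero element vanishes on an open set. We shrink the domain finitely
many times without comment, so normal forms hold near each point of a dense
open set.

Let $J^n$ be the space with coordinates $(x,u,u_{(1)},\dots,u_{(n)})$. An
operator \eqref{Q} prolongs to $\R\times J^n$, and we keep the letter $Q$ for
the prolongation. By the prolongation formula for $u_t$, it is a symmetry of
\eqref{eq} exactly when
\begin{equation}\label{det}
QF=(\beta-\dot a)F+c_t-u_{x^i}b^i_t,\qquad \beta=\beta_Q=c_u-u_{x^i}b^i_u .
\end{equation}

Let $\g$ be a symmetry algebra. The map $\pi Q=a(t)\gen t$ is a homomorphism.
We call $\vv=\ker\pi$ the \emph{vertical ideal} and put $k=\dim\pi\g$. By
Lie's theorem on the line, $k\le3$, and after a change of $t$ the algebra
$\pi\g$ is spanned by the first $k$ of $\gen t,\,t\gen t,\,t^2\gen t$. The
subalgebra $\g_{t_0}=\{Q:a(t_0)=0\}$ is tangent to the slice $t=t_0$. A bar
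denotes restriction to this slice.

\begin{lemma}\label{slice}
Let $\g$ be admitted by \eqref{eq}. After the domain is shrunk, no non-zero
element of any $\g_{t_0}$ vanishes on an open subset of the slice $t=t_0$.
\end{lemma}

\pf For $p=(t,x,u)$, let $K_p\subset\g$ consist of the operators whose
coefficients vanish at $p$ together with all their derivatives in $(x,u)$. If
$Q\in K_p$, then by \eqref{det} the function $\dot aF-c_t+u_{x^i}b^i_t$ and
all its $(x,u)$-derivatives vanish over $p$. Since $F$ depends on derivatives
of order $n\ge2$, we get $\dot a=0$ at $p$. Then $b^i_t$ and $c_t$ vanish at
$p$ with all their $(x,u)$-derivatives.

Near a point where $\dim K_p$ is least, the $K_p$ form a smooth bundle. Let
$p\mapsto Q(p)\in\g$ be a section, and differentiate the relations expressing
$Q(p)\in K_p$. We find that the first derivatives of the section lie in $K_p$.
This is immediate for the derivatives in $x$ and $u$, and for the derivative
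in $t$ it follows from the first paragraph. Hence $K_p$ is independent of $p$.
Its elements vanish on an open set, so $K_p=0$. \eop

\begin{lemma}\label{rebuild}
Let $\g,\g'$ be algebras of operators \eqref{Q}, with $\g\ne\g_{t_0}$. Let
$\phi:\g\to\g'$ be an isomorphism with $\phi(\g_{t_0})=\g'_{t_0'}$. Suppose
that a diffeomorphism of the slices carries $\bar Q$ to $\overline{\phi Q}$
for all $Q\in\g_{t_0}$. Then $\g$ and $\g'$ are equivalent.
\end{lemma}

\pf Identify the slices and take $P\in\g\setminus\g_{t_0}$. Using the flows of
$P$ and $\phi P$, we may assume that both equal $\gen t$ and that both slices
are $t=0$. Since $\g=\langle P\rangle+\g_0$, the operators $Q$ and $\phi Q$
agree at $t=0$ for every $Q\in\g$. The coefficients of corresponding bases
satisfy the same linear system $\partial Q/\partial t=[P,Q]$, so they agree
for all $t$. \eop

\section{Non-solvable Lie algebras as symmetries in one space variable.}
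In this section and the next, $d=1$. We first name some basic algebras. The
letter $\xi$ runs over the polynomials of degree at most two. For an integer
$r\ge-1$ we put $\mathsf V_r=\langle x^j\gen u:0\le j\le r\rangle$, so that
$\mathsf V_{-1}=0$.

The basic algebras which do not involve $t$ are
\begin{align*}
\mathsf R_1&=\langle u\gen x-x\gen u,\ (1+x^2-u^2)\gen x+2xu\gen u,\
 2xu\gen x+(1-x^2+u^2)\gen u\rangle\cong\So(3),\\
\mathsf R_2^\epsilon&=\langle\gen x,\ x\gen x+u\gen u,\
 (x^2-\epsilon u^2)\gen x+2xu\gen u\rangle\cong\Sl(2,\R),\quad\epsilon=\pm1,\\
\mathsf R_3&=\{\xi(x)\gen x\}\oplus\{\xi(u)\gen u\}
 \cong\Sl(2,\R)\oplus\Sl(2,\R),\\
\mathsf R_4&=\text{the M\"obius algebra $\So(3,1)$ of the variable }z=x+iu,\\
\mathsf R_5&=\text{the projective algebra $\Sl(3,\R)$ of the $(x,u)$-plane},\\
\mathsf M&=\{\xi(u)\gen u\},\\
\A_r&=\{\xi(x)\gen x+\tfrac r2\xi'(x)u\gen u\}+\mathsf V_r,\\
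\A_*&=\langle x\gen u,\ u\gen x,\ x\gen x-u\gen u,\ \gen x,\ \gen u\rangle .
\end{align*}
Those whose Levi factor $\Sl(2,\R)$ acts on $t$ are
\begin{align*}
\mathsf T&=\{\xi(t)\gen t+\xi(x)\gen x\},\\
\mathsf T_r&=\{\xi(t)\gen t+\xi(x)\gen x+\tfrac r2\xi'(x)u\gen u\}+\mathsf V_r,\\
\mathsf B&=\{\xi\gen t+\tfrac12\xi'x\gen x+\tfrac12(\xi''x-\xi'u)\gen u\}
 +\langle\gen x,\ t\gen x+\gen u\rangle,\\
\mathsf H&=\{\xi\gen t+\tfrac12\xi'x\gen x+\tfrac14\xi''x^2\gen u\}
 +\langle\gen u\rangle,\\
\mathsf G_\delta&=\{\xi\gen t+\tfrac12\xi'x\gen x
 +(\tfrac14\xi''x^2+\tfrac\delta2\xi')\gen u\}
 +\langle\gen x,\ t\gen x+x\gen u,\ \gen u\rangle,\quad\delta=0,1,
\end{align*}
where $\xi=\xi(t)$ in the last three lines. The letter $\A$ stands for any of
$\A_r,\A_*$. We attach a scaling $Z$ to some of these algebras:
\[
Z=u\gen u\ \text{ for }\A_r,\mathsf T_r;\qquad
Z=x\gen x+u\gen u\ \text{ for }\A_*,\mathsf B;\qquad
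Z=x\gen x+2u\gen u\ \text{ for }\mathsf H,\mathsf G_0 .
\]

\begin{thm}\label{algebras}
Every non-solvable algebra of point symmetries of an equation \eqref{eq} with
$d=1$ is equivalent to exactly one of the following, and all of them occur:
\[
\begin{array}{rl@{\qquad}rl}
1.&\mathsf R_i\ \text{or}\ \A &
7.&\A_0+\langle\gen t,\ t\gen t+(u+t)\gen u\rangle\\
2.&\mathsf R_i+\langle\gen t\rangle\ \text{or}\ \A+\langle\gen t\rangle &
8.&\A_{-1}+\langle tZ\rangle\\
3.&\A+\langle Z\rangle & 9.&\A_{-1}+\langle tZ,\ t\gen t\rangle\\
4.&\A+\langle Z,\ \gen t\rangle & 10.&\mathsf M\\
5.&\A+\langle\gen t+Z\rangle,\ \A\ne\A_{-1} &
11.&\mathsf M+\langle\gen t\rangle\\
6.&\A+\langle\gen t,\ t\gen t+qZ\rangle,\ q\ne0 &
12.&\mathsf M+\langle\gen t,\ t\gen t+\gen x\rangle
\end{array}
\]
\[
\begin{array}{rl}
13.&\mathsf T\\
14.&\mathsf M\oplus\mathsf T,\ \ \mathsf T_r,\ \ \mathsf B,\ \ \mathsf H,\ \
 \mathsf G_0,\ \ \mathsf G_1\\
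15.&\mathsf T_r+\langle Z\rangle,\ \ \mathsf B+\langle Z\rangle,\ \
 \mathsf H+\langle Z\rangle,\ \ \mathsf G_0+\langle Z\rangle .
\end{array}
\]
\end{thm}

That all these algebras occur is shown in Section 4. The rest of the proof
occupies this section.

\subsection{Algebras with non-solvable vertical ideal.}
We use the classification of real planar algebras
\cite[Table 1, nos.\ 2, 3, 5--8, 11, 14--19, 27, 28]{GKO}. Near a generic
point, a non-solvable algebra of vector fields in the plane is equivalent to
exactly one of
\begin{equation}\label{planar}
\mathsf R_1,\ \mathsf R_2^{\pm1},\ \mathsf R_3,\ \mathsf R_4,\ \mathsf R_5,
\qquad\mathsf M,\qquad\A,\qquad\A+\langle Z\rangle .
\end{equation}
This applies to smooth fields. Indeed, a transitive algebra is analytic in
exponential coordinates. An intransitive non-solvable one acts on each generic
orbit through $\Sl(2,\R)$, so it is $\mathsf M$.

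\begin{lemma}\label{der}
\emph{(a)} All derivations of the algebras \eqref{planar} are inner, with two
exceptions. For $\A\ne\A_{-1}$ the outer derivations are the multiples of
$\operatorname{ad}Z$. For $\A_{-1}+\langle Z\rangle$ they are the rescalings
of the centre $\langle Z\rangle$.

\emph{(b)} The only proper ideals with solvable quotient are $\A$ in
$\A+\langle Z\rangle$, and $\{\xi(x)\gen x\}$ in $\A_0$ and in
$\A_0+\langle Z\rangle$. The last ideal is equivalent to $\mathsf M$.
\end{lemma}

\pf By Whitehead's lemma we may subtract an inner derivation so that a given
derivation vanishes on the Levi factor. It is then an endomorphism of the
radical as a module over that factor. The radical of $\A$ is zero or
absolutely irreducible, so the derivation is scalar on it. For
$\A+\langle Z\rangle$ with $\A\ne\A_{-1}$, the relation $[Z,Y]=-Y$ on the
radical of $\A$ forces the image of $Z$ to lie in that radical, and the
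derivation is inner. The case of $\A_{-1}+\langle Z\rangle$ is clear.

For (b), such an ideal contains the ideal generated by the Levi factor. In
$\A$ and $\A+\langle Z\rangle$ the latter is $\A$, unless $\A=\A_0$. \eop

Let $\vv$ be non-solvable. By Lemma \ref{slice}, it is isomorphic to its
restriction $\bar\vv$, which we take from the list \eqref{planar}.

\medskip\noindent\underline{$k=0$.} We have to remove the dependence on $t$.
Suppose first that $\vv$ has one-dimensional orbits, so that
$\vv\cong\Sl(2,\R)$. Take $t,x$ to be first integrals. The isotropy subalgebra
of a point belongs to the projective line of Borel subalgebras. Taking its
affine coordinate as $u$ gives case 10.

Otherwise $\vv$ is transitive on the slices. Let $\h(t)$ be the isotropy
subalgebra at $(t,x_0,u_0)$. The list \eqref{planar} has finitely many members
of each dimension, each with finitely many open orbits. Hence the $\h(t)$ lie
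in finitely many orbits of the algebraic group $\operatorname{Aut}\vv$ on the
Grassmannian, and these orbits are locally closed submanifolds. On a
subinterval we therefore have $\h(t)=\theta(t)\h(t_0)$, where $\theta$ is a
smooth curve in $\operatorname{Aut}\vv$ with $\theta(t_0)=1$.

In exponential coordinates, the realization on the slice $t$ is then the
realization on the slice $t_0$ composed with $\theta(t)^{-1}$. By
Lemma \ref{der}(a), all derivations of $\vv$ are induced by planar vector
fields, unless $\bar\vv=\A_{-1}+\langle Z\rangle$. Integrating a
time-dependent planar field thus removes $\theta$, and we get cases 1 and 3.
In the exceptional case we are left with $\A_{-1}+\langle\kappa(t)Z\rangle$.
Either $\kappa$ is constant (case 3), or it can be taken as the new time
(case 8).

\medskip\noindent\underline{$k=1$.} Here $\g=\vv+\langle P\rangle$. By
Lemma \ref{rebuild}, $\g$ is determined by $\bar\vv$ and by the derivation
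$\operatorname{ad}P$ of $\vv$, taken modulo inner derivations and non-zero
factors. An inner derivation gives $\bar\vv+\langle\gen t\rangle$, that is,
cases 2, 4 and 11. The two exceptions of Lemma \ref{der}(a) give cases 5
and 9.

\medskip\noindent\underline{$k=2$.} Take $P,R\in\g$ with $\pi P=\gen t$ and
$\pi R=t\gen t$. By Lemma \ref{slice}, $\bar\vv$ is an ideal of codimension
one in $\bar\g_0$. By Lemma \ref{der}(b), after subtracting an element of
$\vv$ from $R$, we may assume
\[
\bar\vv=\A,\ \ \bar R=qZ,\ \ q\ne0,\qquad\text{or}\qquad
\bar\vv=\mathsf M,\ \ \bar R=\gen x .
\]
We have $P\equiv[P,R]$ modulo $\vv$, and the outer derivations of $\vv$
commute. So $P$ acts on $\vv$ by an inner derivation, and we may assume
$[P,\vv]=0$. Then $[P,R]-P$ lies in the centre of $\vv$.

If $[P,R]=P$, Lemma \ref{rebuild} gives cases 6 and 12. The centre is non-zero
only for $\A_0$, where $[P,R]=P+\kappa\gen u$. Adding $\kappa'\gen u$ to $P$
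changes $\kappa$ by $(q-1)\kappa'$. A new algebra therefore arises only for
$q=1$, $\kappa\ne0$. Rescaling $u$ gives $\kappa=1$, which is case 7.

\medskip\noindent\underline{$k=3$.} Now $\bar\vv$ is an ideal of codimension
two in $\bar\g_0$. By Lemma \ref{der}(b), $\bar\vv=\mathsf M$ and
$\bar\g_0=\mathsf M+\langle\gen x,x\gen x\rangle$. As $\vv$ is semi-simple,
$\g=\vv\oplus\Sl(2,\R)$. After an affine change of $x$, the elements of the
second summand lying over $t\gen t$ and $t^2\gen t$ restrict to $-x\gen x$ and
$\gen x$. By Lemma \ref{rebuild} there is at most one such algebra, and
$\mathsf M\oplus\mathsf T$ is one.

\subsection{Algebras with solvable vertical ideal.}
In this case $k=3$. By Levi's theorem $\g=\langle e_-,e_0,e_+\rangle\ltimes\vv$,
where $e_-,e_0,e_+$ lie over $\gen t,\,t\gen t,\,t^2\gen t$. On the slice
$t=0$ put $H=\bar e_0$ and $E=\bar e_+$, so that $[H,E]=E$, and identify $\vv$
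with $\bar\vv$.

In a finite-dimensional representation, the action of $e_-$ is determined by
those of $e_0$ and $e_+$. Indeed, the difference of two candidates is an
endomorphism of negative weight commuting with $e_+$, so it is zero. By
Lemma \ref{rebuild}, it is therefore enough to classify the planar triples
$(H,E,\vv)$.

\medskip\noindent\underline{The Levi factor commutes with $\vv$.} If $H$ and
$E$ are pointwise parallel, we may take $E=\gen x$, $H=-x\gen x$. Their
centralizer is $\{f(u)\gen u\}$. So $\vv$ is $0$, $\langle\gen u\rangle$ or
$\langle\gen u,u\gen u\rangle$. These three classes are represented by
$\mathsf T$, $\mathsf T_0$ and $\mathsf T_0+\langle Z\rangle$.

Otherwise $\langle H,E\rangle$ is simply transitive, and we may take
$H=\frac12x\gen x$, $E=\frac12x^2\gen u$. The centralizer is
$\langle\gen u,x\gen x+2u\gen u\rangle$. Up to translations of $u$, its
subalgebras are $0$, $\langle\gen u\rangle$, $\langle x\gen x+2u\gen u\rangle$
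and the whole algebra. The four classes are represented by $\mathsf T_{-1}$,
$\mathsf H$, $\mathsf T_{-1}+\langle Z\rangle$ and
$\mathsf H+\langle Z\rangle$. The second differs from the third in that $\vv$
is pointwise parallel to $E$.

\medskip\noindent\underline{The Levi factor does not commute with $\vv$.} Let
$\m$ be the nilradical of $\vv$. Every derivation maps $\vv$ into $\m$. Hence
the Levi factor acts non-trivially on $\m$, and it commutes with some
complement $\mathfrak c$ of $\m$ in $\vv$.

Straighten a central element of $\m$ to $\gen u$. Then all elements of $\m$
have the form $f(x)\gen x+\eta(x)\gen u$. A nilpotent algebra on the $x$-line
has dimension at most one. So either $f=0$ throughout $\m$, or we can
straighten one element to $\gen x$. In the second case nilpotency gives
$\m=\langle\gen x\rangle+\mathsf V_j$ with $j\ge0$.

If $j\ge2$, then $\mathsf V_j$ is the centralizer of
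$[\m,\m]=\mathsf V_{j-1}$. Together with the lower central series, this gives
a complete flag invariant under all derivations. The Levi factor would then
act trivially. Three possibilities remain.

\smallskip\noindent(i) \emph{$\m$ consists of fields $\eta(x)\gen u$.} A field
normalizing $\m$ has the form $f(x)\gen x+(p(x)u+s(x))\gen u$, and it acts by
$\eta\mapsto f\eta'-p\eta$. The action of $E$ is nilpotent and non-zero, so
for $E$ we have $f\ne0$. A change of $x$ and an $x$-dependent affine change of
$u$ give $E=\gen x$. Then $\m=\mathsf V_r$ with $r\ge1$.

From $[H,E]=E$ we get $H=(x_0-x)\gen x+(pu+s)\gen u$ with constant $x_0,p,s$.
As $H$ is trace-free on $\m$, we have $p=-r/2$, and translations give
$x_0=s=0$. A normalizing field which commutes with $H$ and $E$ is a multiple
of $u\gen u$. So there are two classes for each $r$, represented by
$\mathsf T_r$ and $\mathsf T_r+\langle Z\rangle$.

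\smallskip\noindent(ii) \emph{$\m=\langle\gen x,\gen u\rangle$.} The
normalizer is the affine algebra, and $\m$ is the two-dimensional irreducible
module. An affine change gives $H=\frac12(x\gen x-u\gen u)$ and
$E\equiv x\gen u$ modulo $\m$. The eigenvalues of $\operatorname{ad}H$ on $\m$
are $\pm\frac12$, so $E=x\gen u$. Then
$\mathfrak c\subset\langle x\gen x+u\gen u\rangle$, and we obtain $\mathsf B$
and $\mathsf B+\langle Z\rangle$.

\smallskip\noindent(iii) \emph{$\m=\langle\gen x,x\gen u,\gen u\rangle$.}
Taking brackets with the central element $\gen u$ and with $\gen x$ shows that
the normalizer is $\m+\langle x\gen x,u\gen u,x^2\gen u\rangle$. The fields
$H,E$ commute with the centre, so they contain no term $u\gen u$. Also
$E\notin\m$, by Lemma \ref{slice}. The relation $[H,E]=E$ now shows that
$E\equiv\kappa x^2\gen u$ modulo $\m$, with $\kappa\ne0$, and that the
coefficient of $x\gen x$ in $H$ is $\frac12$.

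Translate $x$ and add a quadratic polynomial in $x$ to $u$, so that
$H=\frac12(x\gen x+\delta\gen u)$. The eigenvalues of $\operatorname{ad}H$ on
$\m$ are $0,\pm\frac12$, so $E=\kappa x^2\gen u$. Rescaling $u$ gives
$\delta\in\{0,1\}$, and rescaling $t$ then gives $\kappa=\frac12$. The
normalizing fields which commute with $H$ and $E$ form
$\langle\gen u,x\gen x+2u\gen u\rangle$ if $\delta=0$, and
$\langle\gen u\rangle$ if $\delta=1$. We obtain $\mathsf G_0$,
$\mathsf G_0+\langle Z\rangle$ and $\mathsf G_1$.

\subsection{Inequivalence of the realizations.}
The cases above were separated by invariant properties, except at the following
points.

In case 8 the conjugacy class of the isotropy subalgebra varies with $t$,
while in case 3 it does not. Cases 6 and 7 are non-isomorphic. In case 6 with
$\A\ne\A_{-1}$, the number $q$ is determined by the trace of
$\operatorname{ad}R$ on the radical of $\vv$. For $\A_{-1}$ it is determined
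by the eigenvalues of the linear isotropy at $t=x=0$, where the isotropy
subalgebra is $\langle t\gen t+2qx\gen x,\ x^2\gen x-xu\gen u\rangle$.

Finally, the isotropy subalgebra of $\mathsf G_\delta$ at the origin is
$\langle e_0-\frac\delta2\gen u,\ e_+\rangle$. All Levi factors are conjugate
under $\exp\operatorname{ad}\m$, so this subalgebra lies in a Levi factor only
for $\delta=0$. \eop

\section{Equations invariant under non-solvable Lie algebras.}
Let $D$ be the total $x$-derivative and put $\alpha=\alpha_Q=Db$, so that
$[Q,D]=-\alpha D$. For each basic algebra we give a solution $F_0$ of
\eqref{det}, and functions $\Phi,\omega,I$ such that
\begin{equation}\label{rel}
Q\Phi=(\beta-\dot a)\Phi,\qquad Q\omega=-\alpha\omega,\qquad QI=0
\end{equation}
for all its elements $Q$. Then $\mathcal D=\omega^{-1}D$ commutes with the
algebra. We write $[I]$ for a finite initial segment of the sequence
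$I,\mathcal DI,\mathcal D^2I,\dots$

We take $F_0=-uu_1$ for $\mathsf B$, $F_0=-\frac12u_1^2$ for $\mathsf H$,
$F_0=\delta u_2-\frac12u_1^2$ for $\mathsf G_\delta$, and $F_0=0$ otherwise.
Let $\{y;x\}=D^3y/Dy-\frac32(D^2y/Dy)^2$ be the Schwarzian derivative, and put
\[
S=\{u;x\},\quad h=|u_2|^{-2/3},\quad
K=\frac{D^2\omega}{\omega}-\frac32\Big(\frac{D\omega}{\omega}\Big)^2,\quad
N=\frac{D\omega}{\omega}+\frac2{x-t}.
\]
In the first row of the table $w=|1+\epsilon u_1^2|^{1/2}$. For $\mathsf R_1$
we take $\epsilon=1$ and $\lambda=1+x^2+u^2$, and for $\mathsf R_2^\epsilon$
we take $\lambda=u$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
&\omega&\Phi&I&\operatorname{ord}I\\\hline
\mathsf R_1,\mathsf R_2^\epsilon&w/\lambda&\lambda w&
\big(\lambda u_2+(\epsilon\lambda_u-u_1\lambda_x)(1+\epsilon u_1^2)\big)/w^3&2\\
\mathsf R_3&|S|^{1/2}&u_1/\omega&K/\omega^2&5\\
\mathsf R_4&|\mathrm{Im}\{z;x\}|^{1/2}&(1+u_1^2)/\omega&
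(K-\mathrm{Re}\{z;x\})/\omega^2&5\\
\mathsf R_5&|h^{-1}D^3h|^{1/3}&u_2/\omega^2&
\big(K-\frac{u_4}{2u_2}+\frac{2u_3^2}{3u_2^2}\big)/\omega^2&7\\
\A_*&|u_2|^{1/3}&\omega&D^2h&4\\
\A_r&|u_{r+1}|^{2/(r+2)}&\omega^{-r/2}&K/\omega^2&r+3\\
\mathsf M&1&u_1&S&3\\\hline
\mathsf T&u_1&(x-t)^{-2}/u_1&N/\omega&2\\
\mathsf T_r&|u_{r+1}|^{2/(r+2)}&(x-t)^{-2}/u_{r+1}&N/\omega&r+2\\
\mathsf M\oplus\mathsf T&|S|^{1/2}&(x-t)^{-2}u_1/S&N/\omega&4\\
\mathsf B&|u_2|^{1/3}&u_2&D\omega/\omega^2&3\\
\mathsf H&1/x&1/x^2&x^2u_2-xu_1&2\\
\mathsf G_\delta&|u_3|^{1/3}&\omega^2&D\omega/\omega^2&4
\end{array}
\]

When $Z$ is defined, $F_0$ satisfies \eqref{det} for $Z$ as well, and the
entries are homogeneous:
\[
ZI=\gamma I,\qquad Z\Phi=(\beta_Z+\sigma)\Phi,\qquad
Z\omega=(\rho-\alpha_Z)\omega .
\]
With $\ell=2/(r+2)$, the constants are
\[
\begin{array}{c|cccccc}
&\A_r&\A_*&\mathsf T_r&\mathsf B&\mathsf H&\mathsf G_0\\\hline
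\gamma&-2\ell&-4/3&-\ell&-2/3&2&-2/3\\
\sigma&\ell-2&-4/3&-2&-2&-4&-8/3\\
\rho&\ell&2/3&\ell&2/3&0&2/3
\end{array}
\]
Since $\gamma\ne0$, we may define
\[
L=\gamma^{-1}\ln|I|,\qquad\hat\Phi=e^{-\sigma L}\Phi,\qquad
\hat\omega=e^{-\rho L}\omega,\qquad J=\hat\omega^{-1}DL .
\]
Then $ZL=1$, and $\hat\Phi,\hat\omega,J$ satisfy \eqref{rel} both for the
basic algebra and for $Z$. The sequence $[J]$ is formed with
$\hat\omega^{-1}D$.

\begin{thm}\label{equations}
Near a generic jet, the equations \eqref{eq} admitting the algebras of
Theorem \ref{algebras} are exactly those with the following right-hand sides.
Here $f$ is any smooth function for which the order is at least two.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{rl@{\qquad}rl@{\qquad}rl}
1.&\Phi f(t,[I])&6.&\hat\Phi e^{-L/q}f([J])&11.&u_1f(x,[I])\\
2.&\Phi f([I])&7.&L+f([J])&12.&e^{-x}u_1f([I])\\
3.&\hat\Phi f(t,[J])&8.&u\big(L/t+f(t,[J])\big)&13.&\Phi f(u,[I])\\
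4.&\hat\Phi f([J])&9.&u\big(L+f([J])\big)/t&14.&F_0+\Phi f([I])\\
5.&\hat\Phi f(L-t,[J])&10.&u_1f(t,x,[I])&15.&F_0+\hat\Phi f([J])
\end{array}
\]
\end{thm}

\pf We first verify \eqref{rel}. The functions $\omega$ and $I$ in the upper
part of the table are classical \cite{O,N}.

The algebras $\mathsf R_1,\mathsf R_2^\epsilon$ preserve the metric
$(dx^2+\epsilon\,du^2)/\lambda^2$. For this metric $\omega\,dx$ is the arc
length, $I$ the geodesic curvature and $u_t/\Phi$ the normal velocity.

For $\mathsf R_3$ and $\mathsf M$ we have $Qu_1=(\beta-\alpha)u_1$ and
$QS=-2\alpha S$. For $\mathsf R_4$ the Cauchy--Riemann equations give
$Q(1+u_1^2)=(\beta-\alpha)(1+u_1^2)$. Also $\mathrm{Im}\{z;x\}\,dx^2$ is
invariant, because a real change of parameter adds a real term to
$\{z;x\}\,dx^2$. For $\mathsf R_5$ and $\A_*$ we have
$Qu_2=(\beta-2\alpha)u_2$, and $\omega\,dx$ is the projective or the
equi-affine arc length, up to a constant factor. For $\A_*$, moreover,
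$\beta=-\alpha$ and $I$ is a multiple of the equi-affine curvature. For the
Levi factors of $\A_r$ and $\mathsf T_r$, induction on $j$ gives
\[
Qu_j=(\tfrac r2-j)\xi'(x)u_j+\tfrac12j(r+1-j)\xi''(x)u_{j-1},
\]
so that $Qu_{r+1}=-\frac{r+2}2\alpha u_{r+1}$. Here $\beta=\frac r2\alpha$,
and $\mathsf V_r$ annihilates $u_{r+1}$.

If $ds=\omega\,dx$, then $K=\{s;x\}$ and $\{y;s\}=(\{y;x\}-K)/\omega^2$. This
is an invariant whenever $y$ changes by M\"obius transformations. We take
$y=x$ for $\mathsf R_3$ and $\A_r$, and $y=z$ for $\mathsf R_4$. For
$\mathsf R_5$ we take the Laguerre--Forsyth parameter of the equation
$Y'''=(u_3/u_2)Y''$ satisfied by $1,x,u$. For this parameter
$\{y;x\}=u_4/(2u_2)-2u_3^2/(3u_2^2)$.

For the Levi factors of $\mathsf T$ and $\mathsf T_r$ we use the identities
\[
Q(x-t)=\tfrac12\big(\xi'(x)+\xi'(t)\big)(x-t),\qquad
\xi'(x)-\xi'(t)=\xi''\cdot(x-t),
\]
which hold because $\xi$ is quadratic. They give
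$Q(x-t)^{-2}=-(\alpha+\dot a)(x-t)^{-2}$. Together with
$Q(D\omega/\omega)=-\alpha D\omega/\omega-\xi''$, they also give
$QN=-\alpha N$. This settles $\mathsf T$, $\mathsf T_r$ and
$\mathsf M\oplus\mathsf T$.

The algebras $\mathsf B,\mathsf H,\mathsf G_\delta$ are generated by
translations and the operator with $\xi=t^2$. For this operator $\alpha=t$,
$\dot a=2t$ and
\begin{align*}
\mathsf B:\quad&\beta=-t,\quad Qu_1=1-2tu_1,\quad Qu_2=-3tu_2;\\
\mathsf H,\mathsf G_\delta:\quad&\beta=0,\quad Qu_1=x-tu_1,\quad
Qu_2=1-2tu_2,\quad Qu_3=-3tu_3 .
\end{align*}
These formulas give \eqref{rel}, and also \eqref{det} for $F_0$.

It now follows from \eqref{rel} and $ZL=1$ that each listed right-hand side
satisfies \eqref{det}. Note that \eqref{det} reads $QF=1$ for
$Q=t\gen t+(u+t)\gen u$, and $QF=tF+u$ for $Q=tu\gen u$.

Conversely, write the listed expression as $F_1+F_2f$. For any solution $F$ of
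\eqref{det}, the function $(F-F_1)/F_2$ is an invariant of $\g$. It remains to
show that the arguments of $f$ generate all invariants.

Suppose that $Q\in\g$ vanishes at a point of $\{t\}\times J^m$. Then
$Q\in\g_t$, and $D^j(c-u_1b)=0$ at that point for $j<m$. For generic $t$, the
functions $c-u_1b$ belonging to a basis of $\g_t$ are linearly independent
polynomials in $x,u,u_1$. So their Wronskian with respect to $D$ is not zero.
For large $m$ the generic orbits in $\R\times J^m$ therefore have dimension
$\dim\g$, and there are $m+3-\dim\g$ independent invariants.

By the last column of the table, this is in each case the number of listed
arguments of order at most $m$. They are independent, because the order rises
by one at each step of $[I]$ and $[J]$. \eop

This also completes the proof of Theorem \ref{algebras}.

\begin{cor}\label{orders}
For $d=1$, the semi-simple symmetry algebras of equations \eqref{eq}, and the
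orders at which they occur, are exactly
\[
\begin{array}{c|c|c|c}
\Sl(2,\R),\ \So(3)&\Sl(2,\R)\oplus\Sl(2,\R)&\So(3,1)&\Sl(3,\R)\\\hline
n\ge2&n\ge3&n=3\ \text{or}\ n\ge5&n=5\ \text{or}\ n\ge7
\end{array}
\]
\end{cor}

\pf The algebras $\mathsf R_1$ and $\mathsf R_2^\epsilon$ occur at every order
$n\ge2$. The semi-simple algebras of dimension greater than three in the list
are $\mathsf R_3$, $\mathsf M\oplus\mathsf T$, $\mathsf R_4$ and
$\mathsf R_5$. For them the pair
$(\operatorname{ord}\Phi,\operatorname{ord}I)$ is $(3,5)$, $(3,4)$, $(3,5)$
and $(5,7)$ respectively. The possible orders of $\Phi f$ are
$\operatorname{ord}\Phi$ and all $n\ge\operatorname{ord}I$. \eop

\begin{rmk}\rm
Two quasi-linear third-order cases are absent from Theorems 6.3 and 6.4 in the
arXiv text of \cite{BGL}. The first is $\mathsf T_1\cong\Sl(2,\R)\ltimes\R^2$,
which is admitted by
\[
u_t=\frac1{(x-t)^2|u_2|^{8/3}}\Big(u_3+\frac{3u_2}{x-t}\Big).
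\]
Its radical has one-dimensional orbits, whereas the radical of the only
non-direct extension listed there has two-dimensional orbits. The second is
case 9 with $f$ linear in $J$.

Likewise, for $\mathsf M\oplus\mathsf T$ the equation $u_t=\Phi I$ is
quasi-linear of order four. So six-dimensional semi-simple algebras do occur
in that class, contrary to a statement in the proof of \cite[Theorem 4]{HQZ}.
\end{rmk}

\section{Semi-simple Lie algebras as symmetries in several space variables.}
A subalgebra of a Lie algebra $\s$ is \emph{effective} if it contains no
non-zero ideal of $\s$. Let $\mu(\s)$ be the least codimension of an effective
subalgebra.

\begin{thm}\label{multi}
Let $d\ge2$ and let $\s$ be a real semi-simple Lie algebra. The following are
equivalent:
\begin{enumerate}
\item[\rm(i)] some equation \eqref{eq} admits a realization of $\s$ by
operators \eqref{Q};
\item[\rm(ii)] for every $n\ge3$, some equation \eqref{eq} of order exactly
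$n$ admits such a realization;
\item[\rm(iii)] $\mu(\s)\le d+1$.
\end{enumerate}
The algebra $\Sl(d+2,\R)$ satisfies these conditions, but no equation
\eqref{eq} of order two admits it.
\end{thm}

For example, the split form of $E_8$ has $\mu=57$. So it is a symmetry algebra
of a third-order scalar evolution equation exactly when $d\ge56$. The main
part of the theorem is the following statement.

\begin{prop}\label{flow}
Let $d\ge2$ and let $\g$ be any transitive semi-simple algebra of vector
fields in the variables $(x,u)\in\R^{d+1}$. For every $n\ge3$, there is an
autonomous equation \eqref{eq} of order $n$ which admits $\g$.
\end{prop}

\subsection{The isotropy of a generic third-order jet.}
Let $\g$ be as in Proposition \ref{flow}. We may assume that its elements are
analytic. Call a point of $J^n$ \emph{generic} if its orbit has maximal
dimension. A jet determines a base point $o$, the tangent space $V$ at $o$, a
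tangent hyperplane $T\subset V$ and the normal line $\nu=V/T$. Condition
\eqref{det} becomes
\begin{equation}\label{sec}
XF=\beta_XF,\qquad X\in\g ,
\end{equation}
and says that $F$ is an invariant section of the line bundle $\nu$. If $X$
fixes the jet, then $\beta_X$ is the eigenvalue of its linear part on $\nu$.

We need a classical property of the isotropy filtration. Let $\g^j$ consist of
the fields whose $j$-jet at $o$ is zero, and let $\g^{-1}=\g$. Then
$[\g^i,\g^j]\subset\g^{i+j}$, and $\g^j=0$ for large $j$. For $Y\in\g^1$ and
$Y'\in\g^0$, the map $\operatorname{ad}Y\operatorname{ad}Y'$ raises the
filtration, so it has trace zero. As the Killing form is non-degenerate, we
obtain the following relations between $\g^0$-modules:
\begin{equation}\label{filt}
\g/\g^0=V,\qquad\g^0/\g^1\subset V\otimes V^*,\qquad\g^1\subset V^* .
\end{equation}
In particular $\dim\g\le(d+1)(d+3)$.

\begin{lemma}\label{weights}
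Suppose that $d\ge3$, or that $d=2$ and $\dim\g\le11$. Then the isotropy
subalgebra of every generic $\zeta\in J^3$ acts trivially on $\nu$.
\end{lemma}

\pf Suppose that $X$ fixes $\zeta$ and has eigenvalue $1$ on $\nu$. It acts on
tangent spaces by its linear part, and compatibly on $\g$ by $Y\mapsto[Y,X]$.
By \emph{weights} we mean the real parts of the eigenvalues, counted with
multiplicity. Let $\lambda_1\ge\dots\ge\lambda_d$ be the weights on $T$.

Near $\zeta$ the orbits are the level sets of invariant functions. Hence $X$
acts as zero on $T_\zeta J^3$ modulo the tangent space of the orbit, and that
tangent space is a quotient of $\g$. So every non-zero weight of $T_\zeta J^3$
occurs in $\g$ with at least the same multiplicity.

The space $T_\zeta J^3$ has an invariant filtration with quotients $V$ and
$S^jT^*\otimes\nu$, $j=1,2,3$. Compare this with \eqref{filt}, and cancel $V$
and $T^*\otimes\nu$ from both sides. We find that the non-zero members of
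\begin{equation}\label{left}
\{1-\lambda_i-\lambda_j\}_{i\le j}\ \cup\
\{1-\lambda_i-\lambda_j-\lambda_l\}_{i\le j\le l}
\end{equation}
are contained, with multiplicity, in
\begin{equation}\label{right}
\{\lambda_i-\lambda_j\}_{i,j}\ \cup\ \{\lambda_i-1\}_i\ \cup\
\{-\lambda_i\}_i\ \cup\ \{-1\}.
\end{equation}

We claim that $\lambda_1+\lambda_d\ge1$. This is clear if
$\lambda_d\ge\frac12$. Otherwise $1-2\lambda_d$ is positive and greater than
$-\lambda_d$. As it occurs in \eqref{right}, it is at most
$\max(\lambda_1-\lambda_d,\lambda_1-1)=\lambda_1-\lambda_d$, which proves the
claim.

It follows that $\lambda_1\ge\frac12$, and that every member of \eqref{right}
except the last is at least $-\max(\lambda_1,2\lambda_1-1)$. There are two
cases.

\smallskip\noindent\underline{$\lambda_1=\frac12$.} All the $\lambda_i$ equal
$\frac12$. The weight $-\frac12$ occurs $\binom{d+2}3$ times in \eqref{left}
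and $2d$ times in \eqref{right}. Hence $d=2$.

\smallskip\noindent\underline{$\lambda_1>\frac12$.} Here
$1-3\lambda_1<-\max(\lambda_1,2\lambda_1-1)$, so $1-3\lambda_1$ must be the
last member of \eqref{right}. Thus $\lambda_1=\frac23$ and
$\lambda_d\ge\frac13$. The negative weight
$1-2\lambda_1-\lambda_2=-\frac13-\lambda_2$ is one of the other members, so it
is at least $-\frac23$. Hence $\lambda_2=\dots=\lambda_d=\frac13$. Now the
weight $\frac13$ occurs $d(d-1)/2$ times in \eqref{left} and $d-1$ times in
\eqref{right}. Again $d=2$.

\smallskip In both cases the five weights of $V$ and $T^*\otimes\nu$ are
positive, so $\g$ has at least five positive weights. It has as many negative
ones, because $\operatorname{ad}X$ is skew for the Killing form. The
eigenvalue zero has multiplicity at least the rank of $\g$, which is at least
two since $\dim\g>3$. So $d=2$ and $\dim\g\ge12$, contrary to the hypothesis.
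\eop

The next lemma allows us to prescribe the order exactly. Its proof is the
standard argument for osculating spaces at a general point (compare
\cite{GH}).

\begin{lemma}\label{strict}
If $\dim\g<\binom{d+n}n$, then every open subset of $J^n$ contains an open set
on which $\g$ has an invariant of order exactly $n$.
\end{lemma}

\pf Suppose not. Then on some open set of generic jets, the fibres of
$J^n\to J^{n-1}$ are tangent to the orbits. Take a function $u(x)$ whose jets
lie in this set. Let $W$ be the space of functions $c-u_{x^i}b^i$ belonging to
the elements of $\g$, evaluated on $u(x)$. By the prolongation formula, at
each point $x$ there are members of $W$ whose derivatives of order less than
$n$ vanish and whose derivatives of order $n$ are arbitrary.

On the other hand, $\dim W$ is less than the dimension $\binom{d+n}n$ of the
space of $n$-jets of functions at a point. So, on an open set where the
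$n$-jets of $W$ have constant rank, $W$ is annihilated by a non-zero linear
differential operator $\Lambda$ of some order $j\le n$. Then
$\partial_{x^1}^{\,n-j}\Lambda$ has order exactly $n$ and annihilates $W$.
This contradicts the first paragraph. \eop

\subsection{Proof of Proposition \ref{flow}.}
We first recall the Fubini--Pick invariant. Write $u_{ij},u_{ijl}$ for the
spatial derivatives, and raise indices with the inverse of $(u_{ij})$. Let
$C_{ijl}$ be the trace-free part of $u_{ijl}$, and put
\begin{equation}\label{fubini}
\Phi=\big(C_{ijl}C^{ijl}\big)^{-1}.
\end{equation}
Under a projective transformation fixing the $1$-jet, $u_{ij}$ changes as a
tensor in $S^2T^*\otimes\nu$. The array $u_{ijl}$ changes as a tensor, up to
the symmetric product of $u_{ij}$ with a covector. So $C$ is a tensor in
$S^3T^*\otimes\nu$, and $\Phi$ is a projectively invariant section of $\nu$,
of order exactly three.

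This also applies when only the complexification of $\g$ is equivalent to an
algebra of projective vector fields. The real or the imaginary part of $\Phi$,
restricted to real jets, is then a third-order solution of \eqref{sec}.

We claim that \eqref{sec} always has a non-zero solution $\Phi$ on an open
subset of $J^3$. If Lemma \ref{weights} applies, choose a non-zero section of
$\nu$ along a transversal to the generic orbits, and move it by the local
group. The result is well defined because the isotropy acts trivially on $\nu$
(compare \cite{FO}). Otherwise $d=2$ and $\dim\g\ge12$. Then the
complexification of $\g$ is projective by Lemma \ref{large}, and we use
\eqref{fubini}.

Suppose that $\g$ has an invariant $I$ of order exactly $n$ over the domain of
$\Phi$. Then one of $u_t=\Phi$ and $u_t=\Phi I$ has order $n$, and we are
done. By Lemma \ref{strict}, it remains to consider
$\binom{d+n}n\le\dim\g\le(d+1)(d+3)$. This forces $n=3$ and $d\le4$, or $n=4$
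and $d=2$. In these cases Lemma \ref{large} describes $\g$. Generic orbit
dimensions may be computed after complexification.

\smallskip\noindent\underline{$n=3$.} In case (a) of Lemma \ref{large} we use
\eqref{fubini}. In cases (b) and (c) we have $d=2$, and $\g$ has an open orbit
in $J^2$. Indeed, in case (b) the second fundamental form of a surface can be
rotated, rescaled and shifted by multiples of the metric. In case (c), affine
maps of $(x^1,x^2)$ and M\"obius maps of $u$ bring a generic $2$-jet to
$u=x^2+(x^1)^2$. So there are no non-constant invariants on $J^2$. Since
$\dim J^3=12>\dim\g$, there is an invariant of order exactly three near every
generic jet.

\smallskip\noindent\underline{$n=4$, $d=2$.} Here $\dim\g=15$, and the
complexification is the full projective algebra. It has an open orbit in
$J^3$, that of $u=x^1x^2+(x^1)^3+(x^2)^3$. Since $\dim J^4=17$, there is an
invariant of order exactly four near every generic jet. \eop

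\subsection{Proof of Theorem \ref{multi}.}
Assume (iii). Then $\s$ has a transitive realization in $\mu(\s)$ variables.
Add $d+1-\mu(\s)$ further variables, with a copy of $\Sl(2,\R)$ acting on
each. Proposition \ref{flow}, applied to the direct sum, gives (ii). Clearly
(ii) implies (i).

Assume (i). By Lemma \ref{slice}, on a dense open subset of a slice no simple
ideal of $\vv$ vanishes. Let $o$ be a point of this set. If $\s=\vv$, the
isotropy subalgebra of $o$ is effective and has codimension at most $d+1$.

Otherwise $\s=\vv\oplus\langle e_-,e_0,e_+\rangle$, in the notation of
Section 3.2. By Lemma \ref{slice} we may also assume that $E=\bar e_+$ does
not vanish at $o$. Put
\[
\h=\{Y\in\vv:\bar Y(o)\in\R E(o)\}.
\]
This is the projection to $\vv$ of the isotropy subalgebra of $o$ in
$\vv\oplus\langle e_+\rangle$. So $\h$ is a subalgebra of codimension at most
$d$ in $\vv$, and $[\h,\h]$ vanishes at $o$. A simple ideal contained in $\h$
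would lie in $[\h,\h]$, so $\h$ is effective. Then
$\h\oplus\langle e_0,e_+\rangle$ is an effective subalgebra of $\s$ of
codimension at most $d+1$. This proves (iii).

Finally, suppose that a second-order equation admits $\Sl(d+2,\R)$. This
algebra is simple and has dimension greater than three, so it is vertical. Its
only proper subalgebras of codimension at most $d+1$ are the stabilizers of
lines and of hyperplanes. So it restricts to the projective algebra on an open
part of a slice.

Given a $1$-jet there, choose projective coordinates in which it is $x=0$,
$u=0$, $u_{(1)}=0$. Take $Q$ with $\bar Q=x^i\gen{x^i}+2u\gen u$. Its
prolongation vanishes on the whole fibre of $J^2$ over this $1$-jet, so
\eqref{det} reads $0=2F+c_t$ on that fibre. Thus $F$ does not depend on the
second derivatives, a contradiction. \eop

\section{Conclusion.}
Theorems \ref{algebras} and \ref{equations} settle the point-symmetry
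classification of scalar evolution equations in one space variable with
non-solvable symmetry algebras, for all orders at once. Theorem \ref{multi}
identifies the semi-simple algebras in any greater number of space variables,
at every order $n\ge3$. The gaps in Corollary \ref{orders}, where $\So(3,1)$
misses order four and $\Sl(3,\R)$ misses orders three, four and six, occur
only for $d=1$.

We have not treated solvable algebras or contact symmetries. For $d\ge2$ we
have determined the abstract algebras, but not all their realizations. The
corresponding lists for second-order equations and for quasi-linear equations
in several space variables are left open.

\appendix
\section{Large semi-simple algebras in low dimensions.}
We use the following consequence of the classification of maximal subalgebras
\cite[Chapter 6]{OV}. The complex simple Lie algebras with $\mu\le5$ are:
$\Sl(j+1)$ for $j\le5$, with $\mu=j$; $\So(5)\cong\Sp(4)$, with $\mu=3$; and
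$\So(7)$, $\Sp(6)$, $G_2$, with $\mu=5$. For $\Sl(j+1)$ and $\So(5)$, the
proper subalgebras of least codimension are parabolic.

\begin{lemma}\label{large}
Let $\g$ be a transitive semi-simple algebra in $d+1$ variables, with
$d\in\{2,3,4\}$ and $\dim\g\ge\binom{d+3}3$. Then its complexification is
locally one of the following:
\begin{enumerate}
\item[\rm(a)] $\Sl(d+2)$ on $\mathbb P^{d+1}$, or its subalgebra $\Sp(4)$ on
$\mathbb P^3$;
\item[\rm(b)] the conformal algebra $\So(5)$ in three variables;
\item[\rm(c)] $\Sl(3)\oplus\Sl(2)$ on $\mathbb P^2\times\mathbb P^1$.
\end{enumerate}
\end{lemma}

\pf We work over $\mathbb C$. Let $\h$ be an effective subalgebra of a sum
$\g$ of simple ideals $\g_i$. We show, by induction on the number of ideals,
that $\operatorname{codim}\h\ge\sum\mu(\g_i)$.

Write $\g=\g_1\oplus\g'$ and put $\h_1=\h\cap\g_1$. Let $\hat\h_1$ and $\h'$
be the projections of $\h$ to $\g_1$ and $\g'$. Then
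\[
\operatorname{codim}\h=\operatorname{codim}_{\g_1}\h_1
+\operatorname{codim}_{\g'}\h',\qquad
\hat\h_1/\h_1\cong\h'/(\h\cap\g').
\]
Let $\mathfrak l$ be the sum of the simple ideals contained in $\h'$. Then
$\mathfrak l\cap\h$ is an ideal of $\g$, so it is zero, and $\mathfrak l$
embeds as an ideal in $\hat\h_1/\h_1$. By induction,
$\operatorname{codim}\h'$ is at least the sum of $\mu(\g_i)$ over the simple
ideals of $\g'$ not contained in $\mathfrak l$.

If $\hat\h_1\ne\g_1$, then
$\operatorname{codim}\h_1\ge\mu(\g_1)+\dim\mathfrak l$. If $\hat\h_1=\g_1$,
then $\h_1=0$ and $\mathfrak l$ is zero or isomorphic to $\g_1$. In that case
a Borel subalgebra shows that $\dim\g_1\ge2\mu(\g_1)$. The inequality follows
in both cases.

We now have $\sum\mu(\g_i)\le d+1$, and $\dim\g\ge10,\,20,\,35$ for
$d=2,3,4$ respectively. By the list above, $\g=\Sl(d+2)$, or else $d=2$ and
$\g$ is $\So(5)$ or $\Sl(3)\oplus\Sl(2)$. For the simple algebras $\h$ has the
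least possible codimension, so it is parabolic. This gives (a) and (b).

For $\Sl(3)\oplus\Sl(2)$ take $\g_1=\Sl(2)$. Then $\mathfrak l=0$, so $\h_1$
and $\h'$ have codimensions one and two. The Borel subalgebra $\h_1$ is its own
normalizer, so $\h=\h_1\oplus\h'$. This is (c). \eop

\end{document}
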